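\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\zz}{\mathfrak z}
\newcommand{\p}{\partial}
\newcommand{\Mon}{M^{\rm mon}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\title[Universal unfoldings in arbitrary rank]{Universal Unfoldings of Meromorphic Connections with Poles of Poincar\'e Rank 1 in Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

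\begin{abstract}
A $(TE)$-structure over a point has a universal unfolding with primitive Higgs field if its pole part is regular (Malgrange). In rank 2 there is exactly one further case (Hertling). We determine all further cases in all ranks. They are assembled from Hertling's case and two new infinite series. We also decide the existence of a universal unfolding without the condition of primitivity, unless some eigenvalue of the pole part has exactly two Jordan blocks, both of size at least 2. This covers all diagonalizable pole parts and all of rank 3. Already in rank 3 the answer depends on the monodromy and is not a formal invariant.
\end{abstract}

\maketitle

\section{Introduction}

A $(TE)$-structure over a point is a germ of a vector bundle on $(\C,0)$ with a connection whose pole has order at most 2. The coefficient $U$ of $z^{-2}dz$ is its pole part. An unfolding extends it to a flat connection on $(\C\times M,0)$ with a pole of Poincar\'e rank 1 along $z=0$. This paper asks, in arbitrary rank, when one unfolding induces all others by unique maps.

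If such a universal unfolding exists and has primitive Higgs field, then its base is an $F$-manifold with Euler field, and this $F$-manifold is determined by the connection over a single point. Malgrange \cite{Ma86} proved that this happens if $U$ is regular, that is, has one Jordan block for each eigenvalue. Hertling \cite[Theorem 8.5, Corollary 8.3]{He21} classified all unfoldings in rank 2. It follows from his list that a non-regular rank 2 structure has a universal unfolding precisely if its residue is a Jordan block. The question for general rank is Question 1 in \cite{Co22}.

Our main result is Theorem \ref{main}. Part (a) is the exact converse of Malgrange's theorem in all ranks. Besides Hertling's case it contains two new series, (Pla) in every rank $\ge3$ and (Rib) in every even rank $\geq4$. Part (b) drops primitivity. Then the dual series (Pla$^*$) appears, and a type (Cus) of rank 3, for which the answer depends on the eigenvalues of the monodromy.

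Two things are not achieved. Part (b) excludes pole parts with an eigenvalue that has exactly two Jordan blocks, both of size $\ge2$. There we show that no universal unfolding has a primitive Higgs field, but we do not know whether one can exist. Also, when there is no universal unfolding, we describe all unfoldings only in the situation of Corollary \ref{cor}(c), which extends \cite[Theorem 8.5(a)]{He21} to higher rank.

Section \ref{s2} reduces everything to nilpotent $U$ and gives two constructions of unfoldings. Section \ref{s3} states the classification and rules out most cases by exhibiting unfoldings which cannot lie in a common one. Sections \ref{s4}, \ref{s5} and \ref{s6} treat the types (Pla), (Rib) and (Cus). The main difficulty there is to exclude unexpected unfoldings. Section \ref{s7} collects the pieces.

Some earlier work is close to ours. The generalization of Malgrange's theorem in \cite{HM04} gives nothing new over a point, but we use it, and Lemma \ref{flow} is a variant of its extension argument. For diagonalizable $U$ and under a non-resonance condition, Sabbah \cite{Sa21} constructed a distinguished unfolding. Cotti \cite{Co22} proved that it is universal within a restricted class, and gave an example without a versal unfolding. Decompositions by eigenvalues related to Theorem \ref{split} are in \cite{KKP08} and, in the formal and non-archimedean primitive case, in \cite{HYZZ24}. Section \ref{s5} uses the classical Fuchs--Garnier deformation equations. The equations in Section \ref{s6} are $\sigma$-forms of Painlev\'e IV and V \cite{JM81}, and the exceptional unfoldings there should be compared with their rational solutions \cite{Ok86,KLM94}.

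\section{$(TE)$-structures and their unfoldings}\label{s2}

\subsection{Definitions and normal forms}
All base spaces are smooth germs. A $(TE)$-structure of rank $r$ over $(M,0)$ is a free $\mathcal O_{\C\times M,0}$-module $H$ with a flat connection such that the operators $z\nabla_X$ ($X\in\mathcal T_M$) and $a:=z^2\nabla_{\p_z}$ preserve $H$. Note $az=z(a+z)$. On $K:=H/zH$ these operators induce the \emph{Higgs field} $C_X$ and the \emph{pole part} $U$. The Higgs field is \emph{primitive} if $X\mapsto C_X\zeta$ is an isomorphism $T_0M\to K|_0$ for some $\zeta$.

An \emph{unfolding} of a structure $H$ over a point is a structure over some $(M,0)$ whose fibre at $0$ is identified with $H$. It is \emph{universal} if every unfolding is its pull back by a unique map. A \emph{curve} is an unfolding over $(\C,0)$, and $C_{\p_t}|_0$ is its \emph{tangent}.

\begin{Theorem}[\cite{Ma86,HM04}, see {\cite[Theorem 3.16]{He21}}]\label{known}
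\textup{(a)} A structure over a point with regular $U$ has a universal unfolding, and its Higgs field is primitive.

\textup{(b)} Given a structure over $(M,0)$, suppose that $\zeta$ generates $K|_0$ under $U$ and the $C_X$, and that $X\mapsto C_X\zeta$ is injective. Then the structure extends to one with primitive Higgs field.
\end{Theorem}

Fix a basis of $H$, and let $B^0(z)$ be the matrix of $a$. The next lemma is standard, compare \cite[VI.2]{Sa02}.

\begin{Lemma}\label{normal}
The unfoldings of $H$ over $(M,0)$ correspond bijectively to the maps $W\colon(M,0)\to(\gl_r,0)$ for which a matrix $B=\sum_kB_k(t)z^k$ exists with $B|_{t=0}=B^0$ and
\begin{equation}\label{flat}
dW\wedge dW=0,\qquad z\,dB+z\,dW+[dW,B]=0 .
\end{equation}
The connection form is $z^{-1}dW+z^{-2}B\,dz$, and pull back by $\varphi$ gives $W\circ\varphi$. The same holds for formal power series in $z$ and $t$. The matrix $B$ is determined by $W$, and it converges if $W$ and $B^0$ do.
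\end{Lemma}

\begin{proof}
Extend the given basis in two ways: to a basis $v'$ of the unfolding, and over $z\ne0$ to a basis $s$ which is flat along $M$. Write $v'=sG_-G_+$ by Birkhoff factorization, with $G_-(\infty)=1$. In the basis $sG_-$ the connection along $M$ is $G_-^{-1}dG_-$. It vanishes at $z=\infty$ and has at most a simple pole at $0$. Conversely, a basis with this property arises in this way. Flatness gives \eqref{flat}. In the formal case one factorizes in $GL_r(\C((z))[[t]])$.

On a ray $\tau\mapsto\tau t$, with $A=\p_\tau W$, we have $\p_\tau B=-A-[A,(B-B_0)/z]$. This is a linear differential equation in the Banach space of bounded holomorphic matrices on a disc. The last claim follows.
\end{proof}

On a curve we write $A=\dot W$ and $U=B_0$. Then
\begin{equation}\label{ode}
[A,U]=0,\qquad \dot U=-A-[A,B_1],\qquad \dot B_k=-[A,B_{k+1}]\quad(k\ge1).
\end{equation}
By cyclicity of the trace, for every polynomial $g$,
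\begin{equation}\label{trace}
(\tr g(U))^{\textstyle\cdot}=-\tr(Ag'(U)),\qquad (\tr B_1g(U))^{\textstyle\cdot}=-\tr(B_1Ag'(U)).
\end{equation}

\subsection{Splitting into blocks}
By \cite[Sections 3.2 and 3.4]{Ba00} there is a formal base change $T^0=\sum T^0_kz^k$, with $\sum T^0_k\xi^k/k!$ convergent, which transforms $H$ into a direct sum of convergent structures $H_u$. Here $u$ runs through the eigenvalues of $U$, and the pole part of $H_u$ has the single eigenvalue $u$. We call the $H_u$ the \emph{blocks} of $H$. Any choice of them will do.

\begin{Theorem}\label{split}
The unfoldings of $H$ over $(M,0)$ correspond bijectively to the tuples of unfoldings of the blocks over $(M,0)$, compatibly with pull backs and Higgs fields. In particular, $H$ has a universal unfolding (with primitive Higgs field) if and only if each block has one.
\end{Theorem}

\begin{proof}
The matrix $T^0$ identifies the formal unfoldings $W$ of $H$ with the formal unfoldings $\widetilde W$ of $\bigoplus H_u$. The base change $T=\sum T_k(t)z^k$ between the normal forms extends $T^0$ and satisfies $z\,dT=T\,d\widetilde W-dW\,T$. So $d\widetilde W=T_0^{-1}dW\,T_0$, and on the rays $\tau t$ the series $\Theta=\sum T_k\xi^k/k!$ satisfies
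\[
\p_\tau\Theta=(\p_\xi\Theta)\,T_0^{-1}AT_0-A\,\p_\xi\Theta,\qquad T_0=\Theta|_{\xi=0}.
\]
Suppose that $W$ converges. Restriction to $\xi=0$ only deletes terms of a series. So the majorant proof of the Cauchy--Kovalevskaya theorem applies, with $t$ as parameter. Thus $T_0$ and $\widetilde W$ converge. The converse holds by symmetry.

If $\widetilde W$ is block diagonal modulo $\tau^k$, then so is $\widetilde B$. Then $[\p_\tau\widetilde W,\widetilde B_0]=0$ shows that the coefficient of $\tau^k$ in $\widetilde W$ is block diagonal too. This proves the first statement.

Hence a product of universal unfoldings of the blocks is universal, and it is primitive if and only if its factors are. Conversely, let $(W_u)_u$ be universal. The unfolding with components $W_u$ and otherwise $0$ is induced by a map $\pi\colon M\to M$, and $\pi^2=\pi$ by uniqueness. The image of $\pi$ is smooth, and the restriction of $W_u$ to it is universal.
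\end{proof}

Tensoring with $(\mathcal O,d+d(u/z))$ subtracts $u$ from $U$. \emph{From now on $U$ is nilpotent at $t=0$}, except in Theorem \ref{main} and Corollary \ref{cor}.

\subsection{Two constructions}
Let $\zz$ be the centralizer of $U$. Its orthogonal space for the trace form is $[U,\gl_r]$. A base change $1+z\sigma$ adds $[U,\sigma]$ to $B_1$. So
\[
f(Y):=\tr(B_1Y)\qquad(Y\in\zz)
\]
is an invariant of $H$.

\begin{Lemma}\label{line}
\textup{(a)} Let $A\in\zz$ satisfy $A^2=0$ and $f(U^jA)=0$ for all $j\geq0$, and let $\im A$ be a cyclic $\C[U]$-module. Then $A$ is the tangent of a curve.

\textup{(b)} If $H$ has a universal unfolding, then the tangents of any two curves commute.
\end{Lemma}

\begin{proof}
(a) We have $\Hom_{\C[U]}(K/\ker A,\im A)=\C[U]A$. So the map $\im A\to K/\ker A$ induced by $B_1$ is orthogonal to this space, and is therefore a commutator with $U$. After a base change $1+z\sigma$ we have $AB_1A=0$. Now the base change $1+tA/z$ gives $W=tA$ and the matrix $B^0-tA+t[B^0,A]/z-t^2AB^0A/z^2$, which is holomorphic.

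(b) Both tangents lie in $dW(T_0M)$, which is commutative by \eqref{flat}.
\end{proof}

\begin{Lemma}\label{flow}
Let $W$ be a formal curve, $g$ a polynomial and $k\ge1$. There is a formal curve $W'\equiv W+t^kg(U(0))\bmod t^{k+1}$ whose pole part is conjugate to $\phi(U,t)$. Here $\phi\in\C[[a,t]]$, $\phi\equiv a\bmod t^k$, and the conjugating matrix is $\equiv1\bmod t^k$.
\end{Lemma}

\begin{proof}
Solve $\p_sW=P$ and $\p_sB=-P-[P,B]/z$ formally in $s$, with $P=g(B_0)$. The expression $E=z\p_tB+zA+[A,B]$ satisfies
\[
\p_sE=-z^{-1}[P,E]+2[P,A]+z^{-1}[[P,A],B].
\]
The commutator $[P,A]$ is linear in $E|_{z=0}=[A,B_0]$. Hence $E=0$, and \eqref{flat} holds in $(t,s)$. Since $\p_sU\in-g(U)+[U,\gl_r]$, the pole part moves up to conjugation by the flow of $-g(a)\p_a$. Put $s=t^k$.
\end{proof}

\section{Classification results}\label{s3}

\subsection{Separation into cases}
Suppose that $U$ has Jordan type $(p,1)$ with $p\ge2$, so $r=p+1$. Choose a basis $e_1,\dots,e_p,e_0$ of $K$ with $e_j=U^{j-1}e_1$ and $Ue_0=0$. Then $\zz$ has the basis $1,U,\dots,U^{p-1},h,x,y$, where
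\[
he_0=e_0,\qquad xe_1=e_0,\qquad ye_0=e_p,
\]
and these three kill the other basis vectors. With $n:=U^{p-1}$ we have
\[
[h,x]=x,\qquad[h,y]=-y,\qquad[y,x]=n.
\]
Up to scalars and multiples of $n$, the elements $x$ and $y$ do not depend on the basis.

If $f(n)=0$ and $f(x)f(y)\ne0$, then $z^{-1}$ is a meromorphic connection of rank 2 in the variable $a$ on the completion of $H$ (Section \ref{s5}). We call it the \emph{Fourier dual}.

\begin{Definition}\label{types}
A block is of type (Jor) if $r=2$, $U=0$ and $B_1$ is not diagonalizable. For the following types, $U$ has Jordan type $(p,1)$ with $p\ge2$, and $f(n)=0$.
\[
\begin{tabular}{l|l|l}
\hline
Type&$f(x),\ f(y)$&Further condition\\ \hline
(Pla)&$f(x)=0\ne f(y)$&$f(U^j)=0$ for $2j\ge p-1$\\
(Pla$^*$)&$f(x)\ne0=f(y)$&$f(U^j)=0$ for $2j\ge p-1$\\
(Cus)&$f(x)f(y)\neq0$&$p=2$\\
(Rib)&$f(x)f(y)\neq0$&$p\ge3$, and the trace free part of the\\
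&&Fourier dual has Katz rank $\le r/2-2$\\ \hline
\end{tabular}
\]
A block of type (Cus) is \emph{exceptional} if its monodromy has two opposite eigenvalues, or has the eigenvalues $\lambda,\lambda e^{2\pi i/3},\lambda e^{4\pi i/3}$ for some $\lambda$.
\end{Definition}

The names stand for Jordan, plane, cusp and ribbon. An example of type (Pla) is $B^0=U+zB_1$, where $B_1$ maps $e_p$ to $e_0$ and kills the other basis vectors. An example of type (Rib) and rank $2m\geq4$ is generated by $e,e'$ with the relations $ze=a^me+ae'$ and $ze'=a^me'$.

\begin{Theorem}\label{main}
Let $H$ be a $(TE)$-structure of arbitrary rank over a point.

\textup{(a)} $H$ has a universal unfolding with primitive Higgs field if and only if each block has regular pole part or is of type \textup{(Jor)}, \textup{(Pla)} or \textup{(Rib)}.

\textup{(b)} Suppose that no eigenvalue of $U$ has exactly two Jordan blocks, both of size $\ge2$. Then $H$ has a universal unfolding if and only if each block is as in \textup{(a)}, or of type \textup{(Pla$^*$)}, or of type \textup{(Cus)} and not exceptional.
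\end{Theorem}

The proof is completed in Section \ref{s7}. Theorems \ref{main} and \ref{split} and \cite[Theorem 8.5]{He21} give the following at once.

\begin{Corollary}\label{cor}
\textup{(a)} If $U$ is diagonalizable, a universal unfolding exists if and only if each eigenspace has dimension $1$, or has dimension $2$ and the corresponding diagonal block of $B_1$ is not diagonalizable.

\textup{(b)} In rank $\le3$ the criterion of Theorem \ref{main}\textup{(b)} holds without any hypothesis.

\textup{(c)} Suppose that each block has a universal unfolding or has rank $2$. Then every unfolding of $H$ is induced by a product, over the blocks, of universal unfoldings and members of the list \cite[(8.12)]{He21}.
\end{Corollary}

\subsection{Cases without a universal unfolding}

\begin{Lemma}\label{none}
$H$ has no universal unfolding in the following cases.
\begin{enumerate}
\item[(i)] $U$ has at least three Jordan blocks.
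\item[(ii)] $U=0$, $r=2$, and $B_1$ is diagonalizable.
\item[(iii)] $U$ has type $(p,1)$ with $p\geq2$, and $f(n)\neq0$.
\item[(iv)] $U$ has type $(p,1)$ with $p\geq2$, $f(n)=f(x)f(y)=0$, and $H$ is neither \textup{(Pla)} nor \textup{(Pla$^*$)}.
\end{enumerate}
If $U$ has type $(p,q)$ with $p\ge q\ge2$, no universal unfolding has a primitive Higgs field.
\end{Lemma}

\begin{proof}
In (i)--(iv) we give two non-commuting elements as in Lemma \ref{line}(a).

(i) Let $k\geq 3$ be the number of Jordan blocks, $q$ the smallest size, and $S=\C[a]/(a^q)$. Then $\ker U^q$ and $\Hom_{\C[a]}(K,S)$ are free $S$-modules of rank $k$. For unimodular elements $v$ and $\varphi$ of them, $v\otimes\varphi\in\zz$ satisfies Lemma \ref{line}(a) if $\varphi(v)=0$ and $f(S\,v\otimes\varphi)=0$. These are two $S$-bilinear equations, because $\Hom_\C(S,\C)\cong S$. As $k\ge3$, each unimodular $v$ or $\varphi$ belongs to a unimodular solution.

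Choose solutions $A_i=v_i\otimes\varphi_i$ ($i=1,2$) with $\varphi_2(v_1)=1$. Then $A_2A_1=v_2\otimes\varphi_1$ is nonzero and kills $v_1$. But $A_1A_2=\varphi_1(v_2)\,v_1\otimes\varphi_2$ kills $v_1$ only if it is zero.

(ii) Take the two off-diagonal elementary matrices in an eigenbasis of $B_1$.

(iii) Take $x-f(x)n/f(n)$ and $y-f(y)n/f(n)$.

(iv) If $f(x)=f(y)=0$, take $x$ and $y$. Otherwise we may assume $f(x)=0\neq f(y)$, since duality exchanges $x$ and $y$. Let $j$ be maximal with $f(U^j)\ne0$. Then $2j\ge p-1$ and $1\leq j\le p-2$. Put
\[
A=U^j+\alpha x+\beta y,\qquad\beta=-f(U^j)/f(y),
\]
with $\alpha=-1/\beta$ if $2j=p-1$, and $\alpha=0$ otherwise. Then $A^2=U^{2j}+\alpha\beta n=0$, the image of $A$ is generated by $Ae_1$, and $f(U^iA)=0$ for all $i$. Take $A$ and $x$, with $[A,x]=\beta n\neq0$.

Finally let $q\ge2$, so $\ker U\subset UK$. For each nonzero $\varphi\in(K/UK)^*$ there is a nonzero $v\in\ker U$ with $f(v\otimes\varphi)=0$. By Lemma \ref{line}, the Higgs field of a universal unfolding commutes at $0$ with all these $v\otimes\varphi$. So it acts by scalars on the plane $K/UK$ and is not primitive.
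\end{proof}

\subsection{A criterion for universality}
For an unfolding, let $u=\frac1r\tr U$. If $(U-u)^p=0$, then $U-u$ keeps the type $(p,1)$, and $x,y,h,n$ can be chosen holomorphically.

\begin{Lemma}\label{crit}
Let $U$ have type $(p,1)$ with $p\geq2$, and let $f(y)\ne0$.

\textup{(a)} On a curve with $(U-u)^p=0$ we have $A=g(U)+\alpha x+\beta y$, where $g$ is a polynomial, $\alpha f(x)=\beta f(y)$ and $\alpha f(n)=0$.

\textup{(b)} Suppose that $(U-u)^p=0$ on every curve, and that one tangent has $\alpha\ne0$. Then $H$ has a universal unfolding with primitive Higgs field.
\end{Lemma}

\begin{proof}
(a) Write $A+\dot u=g_1(U-u)+\gamma h+\alpha x+\beta y$. Since $\dot U-\dot u$ is orthogonal to $\zz$, \eqref{ode} gives $\tr((A+\dot u)Y)+f([Y,A])=0$ for $Y\in\zz$. The choices $Y=1,x,y,h$ yield
\[
rg_1(0)+\gamma=\gamma f(x)+\beta f(n)=\gamma f(y)+\alpha f(n)=g_1(0)+\gamma+\alpha f(x)-\beta f(y)=0.
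\]
Multiplying the last equation by $f(n)$ gives $\gamma f(n)=0$. Then $\gamma^2f(y)=0$, so $\gamma=0$, and (a) follows.

(b) Let $e_1$ be the constant vector chosen at $t=0$. By (a), $A$ lies in an $r$-dimensional space which depends holomorphically on $(B_0,B_1)$, and on which $A\mapsto Ae_1$ is bijective. So \eqref{ode} determines $W$ recursively along rays from the map $We_1\colon M\to K$.

Theorem \ref{known}(b), applied to the given curve and $\zeta=e_1$, gives an unfolding $W'$ with primitive Higgs field. For it, $W'e_1$ is a local isomorphism. Hence any unfolding $W$ is induced from $W'$ by the unique map $(W'e_1)^{-1}\circ We_1$.
\end{proof}

\section{The cases (Pla) and (Pla$^*$)}\label{s4}

\begin{Theorem}\label{pla}
A structure of type \textup{(Pla)} has a universal unfolding with primitive Higgs field. A structure of type \textup{(Pla$^*$)} has a universal unfolding whose Higgs field is not primitive.
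\end{Theorem}

\begin{proof}
The second statement follows from the first by duality. Indeed, the Higgs field at $0$ then spans $\C[U]+\C y$, which acts by scalars on $K/UK$. For (Pla), $x$ is a tangent by Lemma \ref{line}. By Lemma \ref{crit} it remains to prove $(U-u)^p=0$ on every formal curve.

\emph{Step 1: Weights.} Give $e_j$ the weight $2j$ for $1\le j\le p$, give $e_0$ the weight $p+2$, and $z$ the weight $p$. Then $U^j,h,x,y$ have the weights $2j,0,p,p-2$. The condition (Pla) says that $f$ vanishes in weights $>p-2$. So a base change $1+z\sigma$ removes the terms of $B_1$ of weight $<2-p$. Afterwards $B^0$ has weight $\ge2$, by which we mean that all its terms do.

Applying Lemma \ref{flow} for $k=1,2,\dots$, we may assume $We_1\in\C[[t]]e_0$. This does not affect the property that $(U-u(t))^p=0$ for some series $u(t)$.

Give $t$ the smallest weight $N\ge0$ for which $W$ has weight $\ge p$. By \eqref{ode}, $B$ then has weight $\ge2$. If $N=0$, this implies $U^p=0$, and we are done. Suppose $N>0$. Then the part $\bar W$ of $W$ of weight $p$ is nonzero, and $\bar We_1=0$.

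\emph{Step 2: The homogeneous part vanishes.} Let $\bar B$ be the part of $B$ of weight 2, and put $\bar U=\bar B|_{z=0}$ and $\bar A=\p_t\bar W$. Let $\varepsilon=1$ if $p=2$, and $\varepsilon=0$ otherwise. By \eqref{flat}, the operators $\bar a=\bar B+\varepsilon z^2\p_z$ and $\p_t+\bar A/z$ commute. The second one kills $e_1$. So the matrix $\Xi$ with the columns $e_1,\bar ae_1,\dots,\bar a^pe_1$ satisfies
\begin{equation}\label{xi}
z\p_t\Xi=-\bar A\,\Xi .
\end{equation}
Its determinant is homogeneous of weight $p$. Setting $t=0$ shows $\det\Xi=cz+\zeta(t)$ with $c=\pm f(y)\ne0$ and $\zeta(0)=0$. Now \eqref{xi} gives $z\dot\zeta=-(cz+\zeta)\tr\bar A$. Hence $\zeta\dot\zeta=0$, so $\zeta=0$ and $\tr\bar A=0$.

Therefore $e_1$ generates a hyperplane under $\bar U$. By \eqref{xi}, $\bar A$ kills this hyperplane. As $\tr\bar A=0$, we get $\tr(\bar A\bar U^k)=0$ for all $k$. Since $\p_t\bar U=-\varepsilon\bar A-[\bar A,\bar B_1]$, all $\tr\bar U^k$ are constant. So $\bar U$ is nilpotent and $\bar U^pe_1=0$.

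Divide the last column of $\Xi$ by $z$. The result is a polynomial solution of \eqref{xi} with determinant $c$. Setting $z=0$ gives $\bar A=0$, which contradicts $\bar W\neq0$.
\end{proof}

\section{The case (Rib)}\label{s5}

In this section $U$ has type $(p,1)$, $f(n)=0$ and $f(x)f(y)\neq0$.

\subsection{The Fourier dual}
For each $c\in\C$, the matrix $B_1+c$ induces an isomorphism $\ker U\to K/UK$. Solving order by order in $z$, we see that on the completion $\widehat H$ the operator $a+cz$ is injective, and
\begin{equation}\label{zina}
z\widehat H\subset(a+cz)\widehat H .
\end{equation}
So $\widehat H$ and $\Lambda:=z\widehat H$ are free $\C[[a]]$-modules of rank 2, with bases $(e_1,e_0)$ and $(ze_1,ze_0)$. Also $z^2\widehat H\subset z(a+z)\widehat H=az\widehat H\subset a^2\widehat H$. With the lifts $e_j=a^{j-1}e_1$, the expansions of $ae_p$ and $ae_0$ give
\[
ze_0\equiv0,\qquad f(x)\,ze_1\equiv ae_0\pmod{a^2\widehat H}.
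\]

Now let $p\geq3$, and consider a formal curve. Then $\widehat H$ and $\Lambda$ are free of rank 2 over $O=\C[[a,t]]$. We have $[z^{-1},a]=1$. So the maps $\p_a:=z^{-1}$ and $\p_t:=\nabla_{\p_t}$ from $\Lambda$ to $\widehat H$ extend to a flat connection over the fraction field of $O$. A prime will denote $\p_a$.

Let $(Y,Y_2)$ be a basis of $\Lambda$ which lifts $(ze_1,ze_0)$. Then $(Y',Y_2')$ is a basis of $\widehat H$. Write $(Y,Y_2)=(Y',Y_2')Z$, so that $K$ is the cokernel of $Z$. The entry $Z_{21}$ is a unit times $a-u$, with $u\in t\C[[t]]$. Thus the connection matrix is
\begin{equation}\label{omega}
\Omega=Z^{-1}=\frac1\rho\begin{pmatrix}q+w&G\\a-u&q-w\end{pmatrix},\qquad \rho=\epsilon\cdot\bigl(q^2-w^2-(a-u)G\bigr),
\end{equation}
where $q,w,G\in O$ and $\epsilon$ is a unit. Replacing $Y_2$ by $Y_2+kY$ replaces $w$ by $w-k(a-u)$. So we may assume $w\in\C[[t]]$. At $t=0$ we have $u=w=0$, $\ord q\ge2$ and $\ord\rho=r$.

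The section $Y$ satisfies an equation $Y''=\ell Y'+\ell_1Y$. Its invariant $I=\ell_1+\ell^2/4-\ell'/2$ and $\ell$ are
\begin{equation}\label{lI}
\ell=\frac{2q}\rho+\lambda,\qquad I=\frac{(a-u)G}{\rho^2}+\Bigl(\frac w\rho-\frac\lambda2\Bigr)^2+\Bigl(\frac w\rho-\frac\lambda2\Bigr)',\qquad\text{where }\ \lambda=\frac1{a-u}-\frac{\rho'}\rho .
\end{equation}
At $t=0$ we get $I=aG/\rho^2+O(a^{-2})$. The trace free part has Katz rank $\max(0,-1-\frac12\ord I)$. Hence \emph{$H$ is of type \textup{(Rib)} if and only if $\ord G>r$ at $t=0$}. In that case $r=2m$ with $m=\ord q\geq2$.

\subsection{Classification}

\begin{Theorem}\label{rib}
Let $p\ge3$. If $H$ is of type \textup{(Rib)}, it has a universal unfolding with primitive Higgs field. Otherwise it has no universal unfolding.
\end{Theorem}

\begin{proof}
\emph{Step 1: A curve of constant Jordan type.} Consider the Banach manifold of bounded holomorphic matrices $B$ on a disc, near $B^0$, with $B_0$ conjugate to $U$ and $f(n)=0$. On it, put $A=f(y)x+f(x)y$.

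The vector field \eqref{ode} is tangent to this manifold. Indeed, $\tr(AY)=f([Y,A])=0$ for all $Y\in\zz$, and by \eqref{trace} the derivative of $f(n)$ is $-(p-1)f(AU^{p-2})=0$. Its integral curve $\gamma_1$ has $U^p=0$, and its tangent has $\alpha=f(y)\ne0$.

\emph{Step 2: If $\ord G\le r$, there is a curve $\gamma_2$ with regular $U$ for $t\ne0$.} We work with \eqref{omega} for $H$ itself. Put $j=\lfloor\frac12\ord(aG)\rfloor$. From $\ord(q^2-aG)=r\geq4$ we get $j\ge2$, $r\ge2j$ and $\ord q\ge j$. If $\ord G=2j-1$, replace $Y_2$ by $Y_2+ca^{j-1}Y$, where $c^2$ is the leading coefficient of $G$. In both cases we then have $\ord w\ge j$ and $\ord G\ge2j$, with at least one equality.

Give $a,Y,Y_2$ the degrees $1,0,j-\frac12$. Then $Z$ raises degrees by at least $j$, and so does the operator $z=(1+Z\frac{d}{da})^{-1}Z$. Hence
\[
z\Lambda^+\subset\Lambda^-\qquad\text{for}\quad\Lambda^+=\langle Y,a^{-j}Y_2\rangle,\quad\Lambda^-=\langle a^jY,Y_2\rangle .
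\]
The $\C[[a]]$-modules $\Lambda_t=\langle Y+sY_2,Y_2\rangle$ with $s=ta^{-j}$ lie between $\Lambda^-$ and $\Lambda^+$. So they are $\C[[z]]$-lattices, stable under $a$, and the family is stable under $z\p_t$. It is a family of subspaces of the finite dimensional space $\Lambda^+/\Lambda^-$. Therefore $z^{-1}\Lambda_t$ defines a convergent curve $\gamma_2$.

In the basis of $\Lambda_t$, the matrix $\rho\Omega$ is holomorphic, and its determinant is a unit times $\rho$. Its lower left entry is $a-2sw-s^2G+s'\rho$. As $\ord(s'\rho)\ge j-1\geq1$, this entry is a unit for small $t\ne0$. Then $K$ is a cyclic $\C[[a]]$-module, so $U$ is regular.

\emph{Step 3: Then there is no universal unfolding.} Suppose that $W$ is universal. The curve $\gamma_1$ has nonzero tangent, so we can take it as the $t_1$-axis of $M$. The vector $e_1$ is cyclic for $U$ and $\p_1W$. Therefore $\p_iW=c_i\p_1W+g_i(U)$ with polynomials $g_i$ over $\mathcal O_M$.

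For $X_i=\p_i-c_i\p_1$ ($i\geq2$), \eqref{ode} gives $X_iU=-g_i(U)+[U,\Gamma_i]$ with holomorphic $\Gamma_i$. By the Cayley--Hamilton theorem, $\omega=1\wedge U\wedge\dots\wedge U^p$ then satisfies linear equations $X_i\omega=L_i\omega$. Since $\omega$ vanishes on the $t_1$-axis, it vanishes on $M$. So $U$ is nowhere regular, and $\gamma_2$ is not induced by $W$.

\emph{Step 4: Normalization of a curve of type \textup{(Rib)}.} By Step 1 and Lemma \ref{crit}, it remains to show that the Jordan type of $U$ is constant on every formal curve.

As $\p_tY\in\widehat H$, we have $\p_tY=\alpha Y+\beta Y'$ with $\alpha,\beta\in(a-u)^{-1}O$. Their residues are $\kappa\in\C[[t]]$ and $-\kappa\xi$, where $\xi=Z_{11}|_{a=u}$. Replacing $Y$ by $(1+t^{k+1}\phi(a))Y$ and the coordinate $a$ by $a+t^{k+1}\psi(a)$ adds $(k+1)t^k\phi$ to $\alpha$ and $-(k+1)t^k\psi$ to $\beta$, modulo $t^{k+1}$. These changes preserve the $O$-module $K$, the shape \eqref{omega} and the data at $t=0$. So we may assume
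\[
\alpha=\frac\kappa{a-u},\qquad\beta=-\frac{\kappa\xi}{a-u},\qquad\text{where }\ \xi=\epsilon(u)\,(q(u)-w).
\]
Flatness gives
\begin{equation}\label{garnier}
\p_t\ell=(2\alpha+\beta'+\beta\ell)',\qquad\p_tI=2\beta'I+\beta I'-\tfrac12\beta'''.
\end{equation}

\emph{Step 5: Weights.} Give $a$ the weight 1 and $t$ a weight $N>0$, and let $\val$ be the resulting valuation. For large $N$,
\[
\val u\ge1,\qquad\val w\ge m+1,\qquad\val q\ge m,\qquad\val G\ge2m+1 .
\]
If this holds for all $N>0$, then $u=w=0$ and $K\cong O/(a)\oplus O/(a^p)$, as required. Otherwise take $N$ minimal. Then one of the parts $\bar u,\bar w,\bar q,\bar G$ of the four displayed weights involves $t$. We show that none does.

We have $\val\alpha\geq-1$, $\val\beta\ge m-1$ and $\val\lambda\ge-1$. By \eqref{lI}, $\ell$ has the initial form $2/(\epsilon(0)\bar q)$, of weight $-m$. By \eqref{garnier}, $\val(t\p_t\ell)>-2\ge-m$. So $\bar q$ is a constant multiple of $a^m$.

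Suppose $\bar u\neq0$. Then $\val q(u)=m$ and $\rho(u)\ne0$. The coefficient of $(a-u)^{-2}$ in the first equation of \eqref{garnier} gives
\[
\dot u=-\kappa\,\frac{2w+\rho'(u)}{q(u)+w}.
\]
So $\val(t\dot u)>1$, a contradiction. Hence $\bar u=0$.

Finally $\val I\ge2-2m$, and $\val(t\p_tI)>\min(-m,m-4)\ge2-2m$ by \eqref{garnier}. So the part of $I$ of weight $2-2m$ does not involve $t$. This part is
\[
c_1(a\bar G+\bar w^2)a^{-4m}+c_2\bar wa^{-5}+c_3a^{-2},
\]
with constants $c_i$, where $c_1\neq0$, and $c_2=c_3=0$ for $m>2$. The coefficient of $a^{-4m}$ shows $\bar w=0$. Then $\bar G$ does not involve $t$ either.
\end{proof}

\section{The case (Cus)}\label{s6}

\begin{Theorem}\label{cus}
A structure of type \textup{(Cus)} has a universal unfolding if and only if it is not exceptional. The base then has dimension $3$, and the Higgs field at $0$ has rank $2$.
\end{Theorem}

\subsection{Normal form and standard unfolding}
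Give $e_1,e_0,e_2,z$ the weights $0,1,2,3$. Then $B^0$ has weight $\geq2$, and its part of weight 2 permutes the three basis lines cyclically. So $H[z^{-1}]$ has slope $\frac13$ and is irreducible. By the theorem of Bolibrukh and Kostov \cite[Theorem 3.20(b)]{He21}, we may assume $B^0=U^0+zR$ with constant $R$. Every unfolding then has $B=U+zR$. Put $\chi(s)=\det(s-R)$ and
\[
\varphi_1=\tr(RU),\qquad\varphi_2=\tr(RU^2),\qquad\eta=\tr(R^2U),\qquad\theta=\tr(R^2U^2).
\]
At $t=0$ we have $\varphi_1=\varphi_2=\theta=0$ and $\eta=f(x)f(y)\ne0$.

\begin{Lemma}\label{hyp}
The monodromy $\Mon$ has one Jordan block for each eigenvalue. The structure $H$ is determined by $\eta$, $\tr R$ and the eigenvalues of $\Mon$.
\end{Lemma}

\begin{proof}
The $e_1$-coordinate $v$ of a flat section satisfies the hypergeometric equation $\det(z\p_z+R)v=-\eta v/z$. By \cite[Section 3.2]{Ka90}, its monodromy has one Jordan block for each eigenvalue, and the connection depends only on $\eta$ and on the eigenvalues of $R$ modulo $\Z$.

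By \eqref{zina}, the operator $(z\nabla_{\p_z})^{-1}=a^{-1}z$ maps each formal lattice of type (Cus) into itself, with colength 1. It is topologically nilpotent, because the slope is positive. So these lattices form the single chain $(a^{-1}z)^k\widehat H$, $k\in\Z$, and $\tr R$ distinguishes them.
\end{proof}

An unfolding can be tensored with $e^{c(t)/z}$, which adds a scalar to $U$. It can also be \emph{rescaled} by $z\mapsto z/\lambda(t)$, which replaces $U$ by $\lambda\,\lambda^{-R}U\lambda^R$ and adds a multiple of $(\dot\lambda/\lambda)U$ to $A$. Tensoring with a constant power of $z$ adds a scalar to $R$.

The curve $W=sU^0$ has $U=(1-s)U^0-s[U^0,R]$ and $U^2=-s^2\eta U^0$. Applying the first two operations to it gives the \emph{standard unfolding} $W^{\rm st}$, with parameters $(c,\lambda,s)$ near $(0,1,0)$. Its Higgs field at the base point spans $\C+\C U^0$.

The map $W^{\rm st}$ is injective. Indeed, $\tr U$ determines $c$. For $c=0$, the image of the last nonzero power of $U$ is $\lambda^{-R}\im U^0$. This line determines $\lambda$, and then $U$ determines $s$.

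\subsection{All other curves}

\begin{Lemma}\label{extra}
If some curve is not induced by $W^{\rm st}$, then $H$ is exceptional.
\end{Lemma}

\begin{proof}
Let $\tau$ be the parameter of the curve. We go through the Jordan types of $U$ for $\tau\ne0$. Below, $E_{ij}$ denotes an elementary matrix.

\emph{Step 1: Fuchsian cases.} By \eqref{ode}, the connection $d+(a-U)^{-1}(da+A\,d\tau)R$ is flat. On $\tau=0$ its matrix is $a^{-2}(U^0+a)R$. Its Moser polynomial is $a\det(\mu+R+U^0R/a)|_{a=0}=-\mu\eta\neq0$, so the singularity is irregular \cite{Mo60}.

Regularity on the lines $\tau=\text{const}\neq0$ would imply regularity on $\tau=0$ \cite[II.4.1]{De70}. So $U$ is not diagonalizable for $\tau\neq0$. Nor can $U$ be a scalar plus a multiple of $E_{21}+E_{33}$ in a basis with $R_{12}=0$. For then dividing the second basis vector by the local coordinate makes all poles simple.

\emph{Step 2: One eigenvalue, type $(2,1)$.} Make $U$ trace free. Lemma \ref{crit}(a) gives $A=cU+\alpha x+\beta y$ with $\alpha f(x)=\beta f(y)$ and $\alpha\varphi_1=0$. If $\varphi_1\equiv0$, then \eqref{trace} also gives $\alpha f(x)+\beta f(y)=0$. In either case $\alpha=\beta=0$, so the curve is a rescaling of the constant one.

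\emph{Step 3: One eigenvalue, one Jordan block.} Make $U$ and $R$ trace free. Then $A=c_1U+c_2U^2$ with meromorphic $c_i$. In a basis with $U=E_{21}+E_{32}$ we have $\varphi_2=R_{13}$ and $\varphi_1=R_{12}+R_{23}$. Along the flow $A=-U^2$, equation \eqref{ode} gives
\[
\dot\varphi_2=0,\quad\dot\varphi_1=\varphi_2,\quad\dot\eta=\theta,\quad\dot\theta=(RUR^2-R^2UR)_{13}.
\]
In a suitable moving Jordan basis, $\dot R=[U,R^2]+[E_{21},R]$, and so $\dot R_{12}=-\theta$.

Suppose first $\varphi_2\equiv0$. Then $R_{12}$ does not depend on the Jordan basis. It is a root of $s^2-\varphi_1s+\theta$, so it is holomorphic in $\tau$ and vanishes at $0$. The unit $\eta+R_{12}$ has logarithmic derivative $-c_1$. So $c_1$ is holomorphic, and a rescaling makes it zero. Then $\varphi_1\equiv0$ and $[U^2,R]\in\C U+\C U^2$. Hence this plane is constant. Its elements of rank one form the line $\C U^2=\C U^0$. Thus $W=s(\tau)U^0$, and the curve is induced by $W^{\rm st}$.

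Now let $\varphi_2\not\equiv0$. Rescale locally on $\tau\neq0$ to $\varphi_2=1$, which gives a flow line of $A=-U^2$. Put $X=\varphi_1/\sqrt{\varphi_2}$ and $\sigma=\eta/\sqrt{\varphi_2}$, and let a prime denote $d/dX$. In the Jordan basis with $R_{11}=R_{12}=0$,
\[
X=R_{23},\quad\sigma=R_{21}+R_{32},\quad\sigma'=-R_{22},\quad\sigma''=R_{21}-R_{32}+XR_{22},
\]
and $\chi(R_{22})=-R_{32}(R_{21}+XR_{22})$. Hence
\begin{equation}\label{p4}
(\sigma'')^2=(\sigma-X\sigma')^2+4\chi(-\sigma').
\end{equation}
For $\tau\to0$ we have $\sigma\to\infty$, $X/\sigma\to0$ and $\sigma'/\sigma^2=\theta/\eta^2\to0$. In particular $X$ is not constant, and $\sigma$ is a Puiseux series in $X$.

If $X$ had a finite limit, \eqref{p4} would force a simple pole of $\sigma$, contrary to $\sigma'/\sigma^2\to0$. So $X\to\infty$, and \eqref{p4} gives $\sigma\sim X^3/27$. All exponents of $\sigma$ are odd integers. Indeed, the first other term $\delta$ would contribute $-\frac4{27}X^3\delta$ to \eqref{p4}, and nothing could cancel it.

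Put $t=X^{-2}$, and rescale the original curve so that $\eta$ is constant. Then $\varphi_1$, $\varphi_2$, the forms $c_id\tau$ and the conjugacy class of the pair $(R,U)$ depend only on $t$. Moreover $\ord_t\varphi_2=3$.

\emph{Step 4: Two eigenvalues and a Jordan block.} The eigenvalues are holomorphic in $\tau$, and we make the double one zero. Then $U=u(\nu+\pi)$, with $\nu=E_{21}$ and $\pi=E_{33}$ in a suitable basis, and $u(0)=0$. By \eqref{trace}, $\alpha:=R_{33}$ is constant, and by Step 1, $X:=R_{12}\ne0$. After adding a scalar to $R$ and adapting the basis, $R_{11}=R_{22}=0$. Put $\sigma=\eta/u-\alpha^2$.

Rescaling to $u=1$ gives a flow line of $A=-\nu$. Along it,
\[
\dot X=X,\qquad\dot\sigma=\tr(R^2\nu),\qquad\dot\nu=\nu+[\nu,R]+\pi R\nu-\nu R\pi.
\]
This yields
\[
X\sigma'=R_{13}R_{32},\qquad L:=\sigma-X\sigma'=R_{23}R_{32}+R_{13}R_{31},\qquad X\sigma''=R_{23}R_{32}-R_{13}R_{31}.
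\]
Also $\chi(s)=-s^2\sigma'-sL-XR_{23}R_{31}$ for $s=\alpha-\sigma'$. Hence
\begin{equation}\label{p5}
(X\sigma'')^2=L\,(L-4(\sigma')^2+4\alpha\sigma')+P(\sigma'),
\end{equation}
where $P$ is a polynomial of degree $\le2$ with constant coefficients.

We have $\varphi_1=u(X+\alpha)$ and $\theta=u^2(L+\alpha^2)$. So $\sigma\to\infty$, $X/\sigma\to0$ and $L/\sigma^2\to0$. If $X$ had a finite nonzero limit, \eqref{p5} would force a simple pole of $\sigma$, contrary to $L/\sigma^2\to0$. If $X\to0$, nothing could cancel the term $L(\sigma')^2$. So $X\to\infty$ and $\sigma\sim-X^2/16$. All exponents of $\sigma$ are integers, because the first other term $\delta$ would contribute an uncancelled $X^2\delta/16$.

Put $t=1/X$ and make $\eta$ constant. Again $A=c_1U+c_2U^2$, and the forms $c_id\tau$ and the conjugacy class of $(R,U)$ depend only on $t$. Moreover $\ord_tu=2$ and $\ord_t(uX)=1$.

\emph{Step 5: Descent to $t$.} In the remaining cases of Steps 3 and 4, choose $\tau$ with $t=\tau^k$, and let $\omega^k=1$. Then $U(\tau)$ and $U(\omega\tau)$ solve the same equation \eqref{ode}, and at one point they are conjugate by a matrix commuting with $R$. So they are conjugate by this matrix everywhere. It commutes with $U^0$ too, and is therefore scalar. Hence the curve is defined over the $t$-disc.

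\emph{Step 6: The monodromy.} Let $V$ be the space of multivalued flat sections. Its monodromy in $t$ is trivial. For small $t\ne0$, ramification and shearing give distinct exponential factors whose differences have nonvanishing leading terms. So on a small circle $|t|=\text{const}$, the Stokes filtrations of $V$ are constant on each connected set of pairs $(\arg t,\arg z)$ where the order of the exponential factors is constant. See \cite[Chapter II]{Sa02} and \cite{Sa13}.

In the case of Step 3, the factors are, to leading order, constant multiples of $(\varphi_2/z^2)^{1/3}$. The translation of $(\arg t,\arg z)$ by $(4\pi,6\pi)$ preserves each level curve of their arguments. So $(\Mon)^3$ preserves all Stokes filtrations. It is then an automorphism of an irreducible connection of slope $\frac23$, hence scalar. By Lemma \ref{hyp}, $\Mon$ has three different eigenvalues with the same cube.

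In the case of Step 4, the factors are, to leading order, multiples of $u/z$ and $\pm(uX/z)^{1/2}$. Two adjacent strips on which $\operatorname{Re}(u/z)$ has constant sign give a plane $V_1$ and a line $V_2$ with $V=V_1\oplus V_2$. The translation by $(2\pi,4\pi)$ preserves both strips. So $(\Mon)^2$ preserves $V_1$ and $V_2$.

Suppose that $\Mon$ has no opposite eigenvalues. Then it is a polynomial in its square, and preserves $V_1$ and $V_2$. Thus $V_1$ is the graded local system for the factors $\pm(uX/z)^{1/2}$, and its monodromy in $t$ is trivial. Each strip on which $\operatorname{Re}(uX/z)^{1/2}$ has constant sign defines a line in $V_1$, and adjacent strips define different lines. The translation by $(2\pi,2\pi)$ preserves each strip, so $\Mon$ fixes each line. But the translation by $(0,2\pi)$ shows that $\Mon$ maps each line to an adjacent one. This is a contradiction.
\end{proof}

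\subsection{Proof of Theorem \ref{cus}}
Let $H$ be not exceptional, and let $W$ be any unfolding. By Lemma \ref{extra}, applied to rays, $W$ takes values in the image of the injective map $W^{\rm st}$. The map $(W^{\rm st})^{-1}\circ W$ is continuous and has an analytic graph, so it is holomorphic. Thus $W^{\rm st}$ is universal.

At a point with $s\ne0$, the pole part of $W^{\rm st}$ is regular and its Higgs field is primitive. So there it is the universal unfolding of Theorem \ref{known}(a). Therefore any universal unfolding of $H$ has a single eigenvalue and slope $\frac13$ on an open set. By the identity theorem, it has a single eigenvalue everywhere, and $\varphi_1=\varphi_2=0$ for the trace free part of $U$. It remains to give, for exceptional $H$, a curve which violates this.

With $z=s^3$, the module $s^\mu e^{1/s+t/s^2}\C\{s,t\}$ is a curve. It is of type (Cus) at $t=0$, where $R$ has the eigenvalues $\frac\mu3,\frac{\mu+1}3,\frac{\mu+2}3$. For $t\neq0$ it has slope $\frac23$.

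Next consider a basis $w_1,w_2,w_3$, put $b=\mu w_2-w_1$, and define
\begin{align*}
aw_1&=w_3+2tw_2+t^2w_1,&z\nabla_{\p_t}w_1&=-2(w_2+tw_1),\\
aw_2&=t(w_3+tw_2)+\tfrac z2b,&z\nabla_{\p_t}w_2&=-2(w_3+tw_2),\\
aw_3&=\tfrac z2\bigl((1+\mu)w_3-w_2+tb\bigr),&z\nabla_{\p_t}w_3&=-zb .
\end{align*}
Direct substitution shows that this connection is flat. It is of type (Cus) at $t=0$, where $R$ has the eigenvalues $0,\frac\mu2,\frac{\mu+1}2$. Its pole part has the eigenvalues $t^2,t^2,0$.

Choosing $\mu$, tensoring with a power of $z$ and rescaling $z$, we realize all values of $\eta$ and $\tr R$ together with all exceptional eigenvalues of $\Mon$. By Lemma \ref{hyp}, every exceptional $H$ lies on one of these curves. \qed

\section{Proof of Theorem \ref{main}}\label{s7}

By Theorem \ref{split} we may assume that $U$ is nilpotent. One Jordan block is Theorem \ref{known}(a). Three or more blocks, and two blocks of sizes $\ge2$, are covered by Lemma \ref{none}. For type $(1,1)$, Lemma \ref{none}(ii) leaves (Jor). This type has a universal unfolding with primitive Higgs field by \cite[Corollary 8.3, Theorems 8.5 and 8.6]{He21}.

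For type $(p,1)$ with $p\ge2$, Lemma \ref{none}(iii) and (iv) leave (Pla), (Pla$^*$) and the case $f(n)=0\ne f(x)f(y)$. These are settled by Theorems \ref{pla}, \ref{rib} and \ref{cus}. \qed

\begin{Remarks}
(i) By the Levelt--Turrittin classification and the proof of Lemma \ref{hyp}, the formal class of a structure of type (Cus) depends only on $\eta$ and $\tr R$. Each such class contains exceptional and non-exceptional structures. So the existence of a universal unfolding is not a formal invariant. The existence of one with primitive Higgs field is, by Theorem \ref{main}(a).

(ii) The only case of the existence question left open here is that of non-primitive universal unfoldings for blocks of Jordan type $(p,q)$ with $p\ge q\ge2$.
\end{Remarks}

\end{document}
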